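# Sharp threshold for universality of density of states with multisite clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of cluster correlations in a non-interacting binary alloy is often replaced by a multidimensional Gaussian. We determine how many clusters this replacement can accommodate. On any $d$-dimensional crystal with $N$ sites, at fixed or unfixed composition, take all clusters of diameter at most $R$ with at most $k$ sites, where $k\ge3$. We prove that their joint density of states approaches the Gaussian in total variation, without coarse graining, if and only if $R^{d(\lfloor 3k/2\rfloor-1)}=o(N)$. For pairs and triplets this means $o(N^{2/3})$ clusters. We also obtain the leading non-Gaussian correction and a universal error-function law for the distance.

## I. Introduction

First-principles thermodynamics of alloys usually describes an atomic configuration by the cluster correlations $q_1,\dots,q_n$ of the generalized Ising model [1]. The number of configurations with given correlations is the configurational density of states (CDOS), which does not depend on the interactions. The projection-state approach [2] estimates equilibrium properties from a few special configurations by treating the CDOS as Gaussian.

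Taikei, Takeuchi and Yuge [3] argued that this treatment is valid on every lattice, in both the composition-fixed system (CFS) and the composition-unfixed system (CUFS). Their evidence was a numerical comparison of covariance spectra with random matrices, for fixed lists of pairs and triplets on four lattices. Later work derived the leading moments of one pair correlation [4] and exact expressions for joint moments [5]. These results do not count the configurations with prescribed correlations, nor do they say how many clusters can be used in a given supercell.

The closest general result we know at that resolution is the discrete normal approximation of Barbour and Xia [6]. Here its error bound contains a term of order $n^4N^{-1/2}\log N$, so it cannot pass $n\sim N^{1/8}$. A joint local limit theorem is known for a fixed list of subgraph counts [7]. Sharp Gaussian thresholds are known for Wishart matrices [8], with an error-function crossover [9], and for Wishart tensors [10]. Those are sums of independent continuous samples, whereas cluster correlations are discrete and come from overlapping parts of a single configuration.

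In this study, we prove the universality proposed in Ref. [3] and find where it ends. We treat CFS first, then CUFS, and then the loss of universality. The supporting estimates are proved in the Appendices.

## II. Methodology and Discussions

Fix a crystal with $b$ sites per primitive cell, a concentration $0<p<1$, and a group of symmetries containing all lattice translations, such as the space group. We use a periodic supercell of $L^d$ cells, so $N=bL^d$, and let $L\to\infty$. A cluster $\alpha$ is a class of equivalent nonempty sets of sites, with $N_\alpha$ members of $k_\alpha$ sites each. A family of $n$ clusters is *closed* if it contains all point clusters and all subclusters of its members.

In CUFS the occupations $\eta_v\in\{0,1\}$ are independent with mean $p$. In CFS we condition on concentration exactly $p$ on each class of equivalent sites, using those $L$ for which this is possible. Under their space groups, fcc, bcc, hcp and diamond have one such class. Spin averages $\mathbb E$ refer to CUFS unless marked. Put

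$$\sigma_v=\frac{\eta_v-p}{\sqrt{p(1-p)}},\qquad \sigma_S=\prod_{v\in S}\sigma_v,\qquad X_\alpha=\sqrt{N_\alpha}\,q_\alpha=N_\alpha^{-1/2}\sum_{S\in\alpha}\sigma_S .$$

The $X_\alpha$ are centered and orthonormal in CUFS. At $p=1/2$ the spins are the usual $\pm1$.

The counts $Y_\alpha=\sum_{S\in\alpha}\prod_{v\in S}\eta_v$ are integers. In a closed family, $X_\alpha$ equals $h_\alpha Y_\alpha$ plus an affine function of the counts of its proper subclusters, where $h_\alpha=N_\alpha^{-1/2}[p(1-p)]^{-k_\alpha/2}$. Thus $X$ lies on a grid, the image of $\mathbb Z^n$ under a triangular affine map. The boxes with edges $h_\alpha$ centered on the grid points tile $\mathbb R^n$. Write $[y]$ for the center of the box containing $y$.

Let $\Pi$ set the point coordinates to zero in CFS, and let $\Pi=1$ in CUFS. Let $G$ be the centered Gaussian vector with covariance $\Pi$. We compare the law $g$ of $X$, which is the normalized CDOS, with the law $g_0$ of $[G]$:

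$$\delta=\tfrac12\sum_x|g(x)-g_0(x)|.$$

Passing to a closed subfamily commutes with rounding, so it cannot increase $\delta$.

Let $\kappa_j$ be the $j$th cumulant tensor of $X$ in CUFS, let $\kappa=\kappa_3$, and define

$$\Delta=\sum_{\alpha,\beta,\gamma}\kappa_{\alpha\beta\gamma}^2,\qquad H(x)=\sum_{\alpha,\beta,\gamma}\kappa_{\alpha\beta\gamma}x_\alpha x_\beta x_\gamma-3\sum_{\alpha,\beta}\kappa_{\alpha\beta\beta}x_\alpha .$$

At $p=1/2$, $\sqrt{N_\alpha N_\beta N_\gamma}\,\kappa_{\alpha\beta\gamma}$ counts the placements of three clusters that cover each of their sites exactly twice.

**Theorem 1.** *Fix $k\ge3$. There is $c_0>0$ such that, for any closed families with $k_\alpha\le k$ and diameters at most $(c_0N)^{1/(kd)}$, in both CFS and CUFS,*

$$\delta=\operatorname{erf}\sqrt{\Delta/48}+o(1).\tag{1}$$

*If $\Delta$ is bounded, then outside a set of $g_0$-weight $o(1)$,*

$$g(x)=g_0(x)\exp\left[H(x)/6-\Delta/12+o(1)\right].\tag{2}$$

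**Theorem 2.** *Fix $k\ge3$ and take the complete family of all clusters with $k_\alpha\le k$ and diameter at most $R$, where $R\ge1$. Put $V=R^d$ and $\lambda=V^{\lfloor3k/2\rfloor-1}/N$. In both systems, $\delta\to0$ if and only if $\lambda\to0$, and $\delta\to1$ if $\lambda\to\infty$. For $k\ge4$, Eq. (1) holds for all $R$.*

Since $n\asymp V^{k-1}$, we obtain Table I.

| Largest cluster | Threshold diameter $R$ | Threshold number $n$ |
|---|---|---|
| Triplet | $L^{1/3}$ | $N^{2/3}$ |
| Quartet | $L^{1/5}$ | $N^{3/5}$ |
| Odd $k$ | $L^{2/(3k-3)}$ | $N^{2/3}$ |
| Even $k$ | $L^{2/(3k-2)}$ | $N^{(2k-2)/(3k-2)}$ |

*Table I. Limits of the Gaussian CDOS on any crystal.*

Below, $c$ and $C$ are positive constants depending only on the crystal, the group, $p$ and $k$. Dot products are bilinear. For tensors, $\|\cdot\|$ is the Euclidean norm, and $\|\kappa\|_{\rm op}$ is the operator norm of $\kappa$ as an $n\times n^2$ matrix. We write $\|f\|_s=(\mathbb E|f|^s)^{1/s}$. Hypercontractivity [12] gives $\|f\|_s\le C_s\|f\|_2$ for multilinear polynomials of degree at most $k$ in independent spins, spin differences or Gaussian variables.

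**Lemma 1** (Appendix A). *If all diameters are at most $R$, with $1\le R=o(L)$, then*

$$\|\kappa_j\|^2\le(Cj)^{Cj}N^{2-j}V^{\lfloor jk/2\rfloor-1}\quad(j\ge3),\qquad \|\kappa\|_{\rm op}^2\le CV^{k-1}/N.$$

*For the complete family with $R\ge C$, $\Delta\asymp\lambda$.*

**Lemma 2.** *(i) Let $f$ be a polynomial of degree $j$ in independent standard Gaussians. Setting at most $b$ of them to zero multiplies $\mathbb E|f|^2$ by at most $(j+1)^b$. (ii) A nonnegative polynomial $f$ of degree at most $6k$ in the spins satisfies $\mathbb E_{\rm CFS}f\le C\,\mathbb Ef$ for large $N$.*

*Proof.* For (i), expand in orthonormal Hermite polynomials of those variables. There are at most $(j+1)^b$ of them, each of modulus at most 1 at zero, so Cauchy–Schwarz applies.

For (ii), the conditional mean of $f$ given the point coordinates is a polynomial $P$ of degree at most $6k$ in them. These coordinates converge in law to a standard Gaussian. Compactness in the finite-dimensional space of such polynomials gives $|P(0)|\le C\,\mathbb E|P|=C\,\mathbb Ef$. ∎

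As in the enumeration of partial Hadamard matrices [11], we count by Fourier inversion. Put $Z(z)=\mathbb Ee^{z\cdot X}$ and $Q=\prod_\alpha[-\pi/h_\alpha,\pi/h_\alpha]$. By triangularity, $Q$ is a fundamental domain of the dual grid. Hence, at grid points,

$$\mathbb P(X=x)=\frac{\prod_\alpha h_\alpha}{(2\pi)^n}\int_QZ(i\theta)e^{-i\theta\cdot x}\,d\theta.\tag{3}$$

In the next two lemmas and in Secs. II A and II B, we set $R=(c_0N)^{1/(kd)}$ and $\nu=CV^{k-1}$, with $C$ chosen so that $\nu\ge2n$. We choose $K$ first, then $c_0$ small, and then $N$ large.

**Lemma 3** (Appendix B). *There is $K\ge3$ such that the integral of $|Z(i\theta)|$ over $\{\theta\in Q:|\theta|>K\sqrt\nu\}$ is at most $e^{-2\nu}$.*

**Lemma 4** (Appendix C). *There are a set of "regular" real vectors in the ball $|y|^2\le\nu$ and an open convex set $\Omega\subset\mathbb C^n$ with the following properties.*

1. *In both systems, $G$ is regular with probability $1-o(1)$.*
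2. *For regular $y$, $\Omega$ contains $sy+i\theta$ whenever $0\le s\le1$ and $\theta$ is real with $|\theta|\le2K\sqrt\nu$. If $\theta$ is also regular, it contains $t(y+i\theta)$ for all complex $|t|\le2$.*
3. *On $\Omega$, $\log Z=z\cdot z/2+F(z)$ is holomorphic, with $F(0)=0$ and*

$$|\log Z|+|\nabla\log Z|\le CN,\qquad |F|\le\nu,\qquad\|\nabla^2F\|_{\rm op}\le1/16.$$

### A. Universality of density of states in CFS

Suppose that $\Delta$ is bounded. By passing to subsequences, we may assume that it converges. Let $y=G$ and $x=[y]$, so that $|y-x|^2\le Cn/N\to0$. We may assume that $y$ is regular, and we write $o_P(1)$ for terms tending to zero in probability.

First we reduce $g/g_0$ to a Gaussian average. The probability that all point coordinates vanish is $(1+o(1))\prod_{k_\alpha=1}h_\alpha/\sqrt{2\pi}$, by Stirling's formula. If $U$ is uniform in the box centered at zero, then

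$$\mathbb Ee^{-x\cdot\Pi U-|\Pi U|^2/2}=e^{O((n+|x|^2)/N)}=1+o(1).$$

Thus $g_0(x)=(1+o(1))e^{-|x|^2/2}\prod_{k_\alpha>1}h_\alpha/\sqrt{2\pi}$, and Eq. (3) gives

$$\frac{g(x)}{g_0(x)}=(1+o(1))\frac{e^{|x|^2/2}}{(2\pi)^{n/2}}\int_QZ(i\theta)e^{-i\theta\cdot x}d\theta.\tag{4}$$

Let $\mathcal C\subset Q$ be the cylinder in which the components of $\theta$ parallel and perpendicular to $y$ both have length at most $K\sqrt\nu$. By Lemma 3, its complement contributes $O(e^{-\nu})$. On $\Omega$,

$$e^{|x|^2/2}Z(z)e^{-z\cdot x}=\exp\left[F(z)+(z-x)\cdot(z-x)/2\right].$$

Apply Cauchy's theorem in the coordinate along $y$ to move the contour from $i\mathcal C$ to $y+i\mathcal C$. On the two connecting faces, the modulus is at most $\exp(2\nu-K^2\nu/2-|\theta_\perp|^2/2)$. These faces contribute $O(\sqrt\nu\,e^{-2\nu})$. Therefore

$$\frac{g(x)}{g_0(x)}=(1+o(1))\,\mathbb E_\theta\left[1_{\mathcal C}\,e^{F(z)+i(y-x)\cdot\theta}\right]+o(1),\tag{5}$$

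where now $z=y+i\theta$ and $\theta$ is an independent standard Gaussian in $\mathbb R^n$.

Next we show that only the cubic part of $F$ matters. Its Taylor terms are $F_j(z)=\kappa_j(z,\dots,z)/j!$, with $j\ge3$. If $y$ were a standard Gaussian, orthogonality of the monomials in $z$ would give

$$\mathbb E|F_j|^2=\frac{2^j}{j!}\|\kappa_j\|^2,\qquad\mathbb E|\nabla F_j|^2=\frac{2^{j-1}}{(j-1)!}\|\kappa_j\|^2.$$

By Lemma 2(i), both averages are at most $C\|\kappa_j\|^2$ in CFS. Lemma 1 gives $\|\kappa_4\|^2\le CN^{-1/k}$, and $\|\kappa_j\|^2\le[(Cj)^CN^{-1/10}]^j$ for $j\ge5$. So the terms with $4\le j\le2\log_2N$, and their gradients, sum to $o_P(1)$. For regular $y$ and $\theta$, Cauchy's estimate on $|t|\le2$ bounds each remaining term and gradient by $CN2^{-j}$. Hence $F=F_3+o_P(1)$, and both $F$ and $\nabla F$ are bounded in probability.

The entries of $\kappa$ with a point index have squared sum at most $3b\|\kappa\|_{\rm op}^2=o(1)$. Using Lemma 2(i) to discard them, we get

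$$F(z)=H(y)/6+W+o_P(1),\qquad W=F_3(\Pi z)-\mathbb E_\theta F_3(\Pi z),$$

where $\mathbb E_\theta F_3(\Pi z)=H(y)/6+o_P(1)$.

Define $W'$ using an independent copy of $\theta$. The variables $\mathbb E_\theta F_3(\Pi z)$, $W$ and $W'$ are mutually uncorrelated and lie in the third Gaussian chaos. A vector in this chaos is asymptotically Gaussian if its covariance converges and the contraction norms of its kernels vanish [13]. Here each kernel is the restricted $\kappa$ tensored with a fixed tensor, so those norms are $O(\|\kappa\|_{\rm op}\|\kappa\|)=o(1)$. The three variables thus have independent Gaussian limits.

The first has variance $\Delta/6+o(1)$. Since $\mathbb EF_3(\Pi z)^2=0$ by phase symmetry, $\mathbb EW^2=-\Delta/6+o(1)$. The Gaussian limit $W_\infty$ therefore satisfies $\mathbb Ee^{W_\infty}=\lim e^{-\Delta/12}$.

It remains to justify averaging the exponential. With $y$-probability as close to 1 as desired, there is a fixed $A$ for which the set

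$$\mathcal S=\{\theta\in\mathcal C:|F|\le A,\ |\nabla F|\le A\}$$

has Gaussian measure at least $1/2$. Put $\rho=\operatorname{dist}(\theta,\mathcal S)$. Lemma 4 gives $2\operatorname{Re}F\le2A+2A\rho+\rho^2/16$ on $\mathcal C$. Maurey's inequality [14], $\mathbb E_\theta e^{\rho^2/4}\le1/\mathbb P(\mathcal S)$, then shows that $\mathbb E_\theta[1_{\mathcal C}|e^F|^2]$ is bounded in probability.

Let $\Xi=1_{\mathcal C}\,e^{F+i(y-x)\cdot\theta-H(y)/6}=e^W+o_P(1)$. For bounded continuous $f$, the asymptotic independence of $W$ and $W'$ gives $\mathbb E_\theta f(\Xi)\to\mathbb Ef(e^{W_\infty})$ in mean square. Since $\mathbb E_\theta|\Xi|^2$ is bounded in probability, truncation gives $\mathbb E_\theta\Xi=e^{-\Delta/12}+o_P(1)$.

Finally, all derivative tensors of $H$ have mean square $O(\Delta)$ at $y$. Taylor's formula gives

$$H([G])=H(G)+o_P(1).\tag{6}$$

Equation (5) now yields Eq. (2). With $s^2=\Delta/6$ and $\zeta$ standard normal,

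$$\delta=\sum_x\big(g_0(x)-g(x)\big)_+=\mathbb E\big(1-e^{s\zeta-s^2/2}\big)_++o(1)=\operatorname{erf}(s/\sqrt8)+o(1).$$

This is Eq. (1).

### B. Universality of density of states in CUFS

Now $\Pi=1$ and $g(x)=\mathbb P(X=x)$. The formula for $g_0(x)$ holds with the product over all clusters, so Eq. (4) is unchanged. The rest of Sec. II A applies without Lemma 2 and without discarding point indices. Equations (1), (2) and (6) therefore also hold in CUFS for bounded $\Delta$.

### C. Loss of universality

Suppose only that $V^k=O(N)$ and that $\Delta$ tends to a finite positive limit. Let $P_{\alpha\beta\gamma\rho}=\sum_\tau\kappa_{\alpha\beta\tau}\kappa_{\gamma\rho\tau}$, so $\|P\|\le\|\kappa\|_{\rm op}\|\kappa\|$.

The generating function $Z(z)e^{-z\cdot z/2}$ shows that the Hermite tensors of $X$ of degrees 2, 3 and 4 have means $0$, $\kappa$ and $\kappa_4$. In degree 6, the mean is $\kappa_6$ plus the ten products $\kappa\otimes\kappa$ obtained by splitting six indices into two triples. The Hermite product formula and Lemma 1 give $\mathbb EH(X)=\Delta$ and

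$$\mathbb E[H(X)-\Delta]^2=6\Delta+9\|P\|^2+9P\cdot\kappa_4+(\kappa\otimes\kappa)\cdot\kappa_6=6\Delta+o(1).$$

For a standard Gaussian, $\mathbb EH^2=6\Delta$. Lemma 2 transfers both bounds to CFS up to a constant. The proof of Eq. (6) still applies, so Chebyshev's inequality for the event $H>\Delta/2$ gives, in both systems,

$$\delta\ge1-C/\Delta-o(1).\tag{7}$$

If $\Delta\to\infty$ in Theorem 1, remove maximal non-point clusters one at a time. Each removal changes $\Delta$ by at most $3\|\kappa\|_{\rm op}^2=o(1)$. We thus reach closed subfamilies whose $\Delta$ tends to any prescribed constant. Monotonicity and Eq. (7) give $\delta\to1$, which completes Theorem 1.

For Theorem 2, note that $V^k/N\le\lambda$.

- If $\lambda\to0$, Theorem 1 and Lemma 1 give $\delta\to0$.
- Otherwise, along a subsequence, we can reduce $R$ until $\lambda$ is a positive constant below $c_0$. Theorem 1 then keeps $\delta$ away from zero.
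- If $\lambda\to\infty$, we can reduce $R$ until $\lambda$ is any large constant. Equation (7) gives $\delta\to1$.

For $k\ge4$, $\Delta$ already diverges at $V^k=c_0N$. Both sides of Eq. (1) therefore tend to 1 for all larger $R$. ∎

## III. Conclusion

On every crystal, at fixed or unfixed composition, the Gaussian gives the asymptotically correct weight of almost every individual correlation vector, up to the limits in Table I. Far beyond these limits, the two distributions become mutually singular. In the range of Theorem 1, their distance depends on the lattice and the cluster list only through $\Delta$. The covariance matrix in CUFS is exactly the identity on both sides of the threshold, so vanishing covariance does not establish a Gaussian CDOS.

For the complete family with $k=3$, the threshold is sharp, but we have proved the crossover formula at bounded $\lambda$ only for $\lambda\le c_0$. Our results concern the bulk of the CDOS. They do not describe its exponentially small tails, which govern thermodynamics at fixed nonzero coupling.

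## Appendix A: Size of the cumulants

For $R=o(L)$, we have $N_\alpha\asymp N$, and each site lies in at most $C$ members of a given cluster. The joint cumulant of $\sigma_{S_1},\dots,\sigma_{S_j}$ is at most $(Cj)^{Cj}$ in modulus. It vanishes unless the sets are connected by overlaps and each site of their union is covered at least twice. Call such tuples *linked*.

A linked tuple has at most $\lfloor jk/2\rfloor$ sites, all within distance $jR$. There are therefore at most $(Cj)^{Cj}NV^{\lfloor jk/2\rfloor-1}$ linked tuples. For prescribed clusters there are at most $(Cj)^{Cj}N$, since the sets can be placed in an order in which each meets an earlier one. Bounding $\|\kappa_j\|^2$ by its largest absolute entry times the sum of its absolute entries proves the first estimate.

For the operator norm, index rows by the cluster of $S_1$, and split the linked triples into two types.

- If $S_2\cap S_3=\emptyset$, then $S_1=S_2\cup S_3$. The absolute row and column sums are at most $CN^{-1/2}$ and $CVN^{-1/2}$.
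- Otherwise, the column sums are at most $CN^{-1/2}$, because $S_1\subset S_2\cup S_3$. The row sums are at most $CV^{k-1}N^{-1/2}$, because $S_2\setminus S_1=S_3\setminus S_1$ has at most $k-1$ sites.

For each type, the squared operator norm is at most the product of the two bounds. This proves the second estimate.

For the lower bound on $\Delta$, take disjoint sets $A,B,D$ of sizes $\lceil k/2\rceil,\lfloor k/2\rfloor,\lfloor k/2\rfloor$ whose union has diameter at most $R$. This gives at least $cNV^{\lfloor3k/2\rfloor-1}$ triples $(A\cup B,A\cup D,B\cup D)$, each with cumulant 1. Their total size is even. Any linked triple with the same sizes thus has an even number of triply covered sites, and its cumulant is an even power of $\mathbb E\sigma_v^3$. So there is no cancellation.

If three clusters contain $m>0$ of our triples, then $m\ge L^d$ by translation. Hence $\kappa_{\alpha\beta\gamma}^2\ge cm^2N^{-3}\ge cmN^{-2}$. Summing gives $\Delta\ge c\lambda$. ∎

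## Appendix B: Characteristic function far from the origin

Cut the supercell into $M\asymp N/V$ blocks whose edges are of order $R$ and take at most two lengths. Put $\epsilon^2=\nu/M\asymp c_0$. For $\theta\in Q$,

$$\theta\cdot X=\sum_S\vartheta_S\prod_{v\in S}(\eta_v-p),\qquad\vartheta_S=h_\alpha\theta_\alpha\in[-\pi,\pi]\quad(S\in\alpha).$$

Let $\theta'$ collect the coordinates with $k_\alpha=k$, and let $t=|\theta'|^2/M$. We shall prove

$$|Z(i\theta)|\le e^{-c\min(|\theta|^2,M)},\tag{B1}$$

$$|Z(i\theta)|\le\min\{1,C(1+t)^{-c}\}^{cM}.\tag{B2}$$

These imply Lemma 3. By (B1), the region $K\sqrt\nu<|\theta|\le\sqrt M$ contributes at most $C^\nu e^{-cK^2\nu}$. For $|\theta|>\sqrt M$ and small $\epsilon$, the geometric mean of the two bounds is at most $e^{-cM}C^\nu(1+t)^{-\nu}$. If $\theta'$ has $n'$ coordinates, then

$$\int(1+t)^{-\nu}d\theta'=(\pi M)^{n'/2}\frac{\Gamma(\nu-n'/2)}{\Gamma(\nu)}\le(C/\epsilon)^\nu.$$

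The other coordinates occupy volume at most $(C\sqrt N)^{CV^{k-2}}=e^{o(\nu)}$. This region thus contributes at most $(C\epsilon^{-1}e^{-c/\epsilon^2})^\nu$. Taking $K$ large and $\epsilon$ small proves the lemma.

### 1. Proof of (B1)

Let $\langle s\rangle$ be the distance from $s$ to $2\pi\mathbb Z$. Let $f$ be multilinear of degree at most $k$ in the variables $\eta_v-p$, with all coefficients in $[-\pi,\pi]$. We claim that

$$\mathbb E\langle f\rangle^2\ge c\min(1,\mathbb Ef^2).\tag{B3}$$

The proof adds one variable at a time, in the spirit of Kindler and Safra [15].

Whatever the coefficients, if $\mathbb Ef^2$ is below a small constant, hypercontractivity gives

$$\mathbb E\langle f\rangle^2\ge\mathbb Ef^2-\pi^{-2}\mathbb Ef^4\ge\tfrac12\mathbb Ef^2.\tag{B4}$$

We induct on the degree, the constant case being clear. We may assume that $a=\mathbb E\langle f\rangle^2$ is small. The derivative $\partial_vf=f|_{\eta_v=1}-f|_{\eta_v=0}$ has $\mathbb E\langle\partial_vf\rangle^2\le Ca$. By induction, $\mathbb E(\partial_vf)^2\le Ca$.

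Let $f_A$ be the change in $f$ when the sites in $A$ are resampled. Then $\mathbb E\langle f_A\rangle^2\le4a$. By orthogonality, adding a site to $A$ increases $\mathbb Ef_A^2$ by at most $Ca$. Starting from $A=\emptyset$, (B4) therefore applies at every step and keeps $\mathbb Ef_A^2\le8a$. Taking all sites gives $\operatorname{Var}f\le4a$. Also $|\mathbb Ef|=\langle\mathbb Ef\rangle\le\langle f\rangle+|f-\mathbb Ef|$, so $(\mathbb Ef)^2\le Ca$. This proves (B3).

Now take $f=\theta\cdot X$ and $cM$ blocks more than $2R$ apart. Given the other spins, the averages over these blocks factorize, and their moduli are independent. Cauchy–Schwarz gives $|Z(i\theta)|^2\le\prod_B\mathbb E\cos f_B$. Each $f_B$ has coefficients $\pm\vartheta_S$ and satisfies $\mathbb Ef_B^2\ge c|\theta|^2/M$. Since $1-\cos s\ge c\langle s\rangle^2$, (B3) gives (B1). ∎

### 2. Proof of (B2)

This bound removes a logarithmic loss that would otherwise remain for triplets. We use decoupling, as in Refs. [7,16]. For disjoint sets of sites $A_1,\dots,A_k$, put

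$$J=\sum_{v_j\in A_j}\vartheta_{\{v_1,\dots,v_k\}}u_{v_1}\cdots u_{v_k},\qquad\beta=\mathbb Ee^{iJ},$$

where $u_v=\eta_v-\eta_v'$ and $\eta'$ is an independent copy. One application of Cauchy–Schwarz for each $A_j$ gives $|Z(i\theta)|^{2^k}\le\beta$.

It suffices to find sets within a region of diameter $CR$ for which

$$\beta\le C(1+t)^{-c}+CR^{-c}.\tag{B5}$$

Indeed, $t\le CV^k$, so the second term can be absorbed into the first. Using $cM$ well-separated translates of the sets then gives (B2).

Write $\psi(s)=\mathbb Ee^{isu_v}=1-2p(1-p)(1-\cos s)$, which lies in $[0,1]$. The *mass* of a form is the sum of its squared coefficients. The *influence* of a site is the mass of the monomials containing it. Three rules hold for any form that is linear in each of the $k$ groups.

**(a) Deleting sites cannot decrease $\beta$.** Averaging over one group gives a product of factors $\psi$, and deleting a site of that group removes one factor.

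**(b) If the mass is at least $s$ and all influences are at most $\mu\le1$, then $\beta\le C(1+s)^{-c}+C\mu^c$.** We may assume $s\ge1$. Put $s_0=\min(s,\mu^{-1/2})$, and delete sites of $A_1$ until the mass lies in $[s_0,s_0+1]$.

Replace the $u_v$ one at a time by Gaussians of equal variance, as in Ref. [12]. Three moments agree, so Taylor's formula and hypercontractivity bound the total error by $C$ times the sum of squared influences. This is at most $Cs_0\mu\le C\sqrt\mu$.

For Gaussians, averaging over $A_1$ gives $\mathbb Ee^{-P}$, where $P\ge0$ has degree $2k-2$ and mean of order $s_0$. The Carbery–Wright inequality [17] states that $\mathbb P(P\le a\,\mathbb EP)\le Ca^{1/(2k-2)}$. Taking $a=s_0^{-1/2}$ proves (b).

**(c) A triangular form can be replaced by its diagonal.** Write $J=\sum_{l=1}^Iu_{v_l}J_l$, with $v_l\in A_1$. Suppose another group is partitioned into $E_0,\dots,E_I$, and $J_l$ involves only $E_0,\dots,E_l$ from that group. Keeping only the part $J_l'$ of $J_l$ that involves $E_l$ cannot decrease $\beta$.

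To see this, fix the remaining groups and write $\beta=\mathbb E\prod_l\psi(J_l)$. The average of $e^{iJ_l'}$ over $E_l$ is nonnegative, so $\mathbb E_{E_l}\psi(J_l'+a)\le\mathbb E_{E_l}\psi(J_l')$ for every real $a$. Apply this successively to $E_I,\dots,E_1$.

We now prove (B5). Put $m=\sum_{k_\alpha=k}h_\alpha^2\theta_\alpha^2\asymp t/V$ and $\tau=R^{-10^{-k}}$.

*Case $m\le\tau$.* Assign the sites within distance $R$ of a block randomly to the $k$ groups. Some assignment has mass at least $cVm$, and all influences are at most $Cm$. Rule (b) gives (B5).

*Case $m>\tau$.* Since $R=o(L)$, we may work in the infinite crystal. Fix a primitive translation $e$ and $k^2$ primes $\ell$ in $[\sqrt R,2\sqrt R]$. Two distinct sites within distance $R$ are congruent modulo $\ell e$ for at most two of these primes. Each $k$-site set in the family therefore has pairwise incongruent sites for at least one prime. So there are a prime $\ell$ and a site $o$ for which such sets containing $o$ have total mass at least $cm$.

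Assign the congruence class of $o$ to group 1, and the other classes randomly to groups $2,\dots,k$. For some assignment, the sets through $o$ with one site in each group still have mass at least $cm$. Restrict group 1 to a progression $A$ of $I=\lfloor\sqrt R\rfloor$ sites with step $\ell e$, starting at $o$. Translation invariance gives

$$J=\sum_{v\in A}u_v\sum_{r\in\mathcal O}\vartheta(r)\,u_{v+r_2}\cdots u_{v+r_k}.\tag{B6}$$

Here the set of offsets $\mathcal O$ has mass $\sum_r\vartheta(r)^2\ge2\mu$, with $\mu=c\tau$. In any form of this type, every influence is at most the mass of the offsets used.

Take $o$ as origin, and let a bar denote a linear coordinate with $\bar e=1$. We process the groups $j=2,\dots,k$ in turn. At each stage, let $I$ be the current length of $A$, let $I_*=\lfloor I^{9/10}\rfloor$, and let $w$ be $I_*$ times the current step. Let $\phi(a)$ be the mass of the offsets with $\bar r_j>a$, and let $a_*$ be the least $a$ with $\phi(a)\le\mu$.

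If $\phi(a_*+w)\ge I_*^{-1/2}$, keep the first $I_*$ sites of $A$ and the sites of group $j$ with coordinate above $a_*+w$. Every surviving offset has $\bar r_j>a_*$, so all influences are at most $\mu$. Every offset with $\bar r_j>a_*+w$ survives at each retained site of $A$, so the mass is at least $I_*^{1/2}$. Rule (b) gives $\beta\le CR^{-c}$, and we stop.

Otherwise, keep every $2I_*$th site of $A$. This leaves $I'\asymp I^{1/10}$ sites $v_l$ with step $2w$. Drop the offsets with $\bar r_j>a_*+w$. The dropped form has mass at most $I'I_*^{-1/2}$, so $\beta$ changes by at most $CI^{-7/40}$.

Apply (c), taking for $E_l$ the sites of group $j$ with coordinate in $\bar v_l+(a_*-w,a_*+w]$, and for $E_0$ those below all these intervals. The result again has the form (B6), with $\mathcal O$ restricted to $\bar r_j\in(a_*-w,a_*+w]$. These offsets have mass at least $\mu-I_*^{-1/2}\ge\mu/2$. We continue with $\mu/4$ in place of $\mu$.

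Throughout, $I\ge cR^{5\cdot10^{-k}}$ and $\mu\asymp\tau$. This justifies the last inequality and bounds the accumulated error by $CR^{-c}$.

If all stages are completed, the terms of (B6) for different $v\in A$ involve disjoint sites. Applying (B3) to each term, as a polynomial in $\eta-p$ and $\eta'-p$, gives $\beta\le(1-c\tau)^I\le CR^{-c}$. This proves (B5). ∎

## Appendix C: Generating function near the origin

Mark one site of each set $S$, compatibly with translations, and assign $S$ to the block containing that site. This gives $X=\sum_BX_B$, where the vectors $X_B$ have at most $2^d$ different laws. Join two blocks if their $R$-neighborhoods meet. All degrees of this graph are less than a constant integer $\chi$.

Put $\omega=16\chi$. Call $y$ regular if $|y|^2\le\nu$ and $\mathbb Ee^{\omega|y\cdot X_B|}\le6$ for every $B$.

Each coordinate $X_{B,\alpha}$ depends on at most $CV$ spins, each of which changes it by at most $CN^{-1/2}$. The bounded-differences inequality gives $\mathbb Ee^{cMX_{B,\alpha}^2}\le2$. Since $n\le\epsilon^2M$, Jensen's inequality over the coordinates gives $\mathbb Ee^{2\omega^2|X_B|^2}\le2$ for small $\epsilon$.

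Let $I_\pm(y)=\mathbb Ee^{\pm\omega y\cdot X_B}$, and let $X_B'$ be an independent copy of $X_B$. Gaussian integration gives $\mathbb EI_\pm(G)\le2$ and

$$\operatorname{Var}I_\pm(G)\le\omega^2\,\mathbb E\left[|\Pi X_B\cdot X_B'|\,e^{\omega^2(|X_B|^2+|X_B'|^2)}\right]\le C\sqrt n/M\to0.$$

Hence all $I_\pm(G)\le3$ with probability $1-o(1)$. Also $\mathbb P(|G|^2>\nu)\to0$. This proves property 1.

Define

$$\Omega=\left\{z:\ |z|<4K\sqrt\nu,\ \ \big\|e^{|\operatorname{Re}z\cdot X_B|}\big\|_{4\chi}<2\text{ for all }B\right\}.$$

It is open and convex, and Cauchy–Schwarz gives property 2. On $\Omega$, hypercontractivity and $|e^a-1|\le|a|e^{|\operatorname{Re}a|}$ give

$$\|e^{z\cdot X_B}-1\|_{2\chi}\le CK\epsilon.\tag{C1}$$

Let $\xi_B$ be any complex functions of the spins within distance $R$ of $B$, with $\|\xi_B\|_\chi\le a_0$. Expanding $\mathbb E\prod_B(1+\xi_B)$ gives a polymer gas of connected sets $\gamma$ of blocks, with weights $w(\gamma)=\mathbb E\prod_{B\in\gamma}\xi_B$. A proper coloring with $\chi$ colors and Hölder's inequality give $|w(\gamma)|\le a_0^{|\gamma|}$.

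At most $(e\chi)^j$ connected sets of size $j$ contain a given block. So, for a small constant $a_0$,

$$\sum_{\gamma'\text{ incompatible with }\gamma}|w(\gamma')|e^{|\gamma'|}\le|\gamma|.$$

Under this condition, the Kotecký–Preiss theorem [18] expresses the logarithm as a convergent cluster series, in which the terms incompatible with $\gamma$ have absolute sum at most $|\gamma|$. The logarithm is thus holomorphic in the weights and has modulus at most $M$.

Fix $z\in\Omega$ and a complex unit vector $a$, and put $U_B=a\cdot X_B$. Apply this result to

$$1+\xi_B=\left[1+t(e^{z\cdot X_B}-1)\right]\left[1+sU_B+s^2U_B^2/2\right].$$

By (C1) and $\|U_B\|_{4\chi}\le CM^{-1/2}$, the logarithm $\Phi(s,t)$ is holomorphic and bounded by $M$ for $|s|\le c\sqrt M$ and $|t|\le c/(K\epsilon)$.

At $(s,t)=(0,1)$, its value and first two $s$-derivatives are those of $\log Z(z+sa)$. At $(0,0)$, its second $s$-derivative is $a\cdot a$. Cauchy's estimates give

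$$|\log Z|\le M,\qquad|\nabla\log Z|\le C\sqrt M,$$

$$|\partial_a^2F(z)|=|\partial_s^2\Phi(0,1)-\partial_s^2\Phi(0,0)|\le CK\epsilon.$$

Choose $\epsilon$ so small that $\|\nabla^2F\|_{\rm op}\le1/(16K^2)$. Since $F$ and $\nabla F$ vanish at zero, Taylor's formula gives $|F|\le\nu$ on $\Omega$. This proves property 3. ∎
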